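\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}

\title{On the Buck--Chan--Robbins Formula for the Expected Minimum Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose $k$ entries of an $m\times n$ matrix, in distinct rows and distinct
columns, so that their sum is least.  Buck, Chan and Robbins conjectured a
formula for the expected value of this sum when the entries are independent
exponential variables with rates $r_ic_j$.  Their formula contains those of
Parisi and of Coppersmith and Sorkin, and it was proved by Linusson and
W\"astlund.  We give a short self-contained proof.  One integration by parts,
in a single entry of the matrix, yields an identity that is valid for all
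rates.  When the rates are $r_ic_j$, summing this identity gives a recurrence
that determines the expected value.  The proof uses no matrices with
prescribed zeros, no added row and no limiting argument.
\end{abstract}

\section{The Problem and Its Background}\label{sec:intro}

Let $X=(x_{ij})$ be a nonnegative $m\times n$ matrix and let
$0\le k\le\min(m,n)$.  A {\em $k$-assignment\/} is a set of $k$ positions in
distinct rows and distinct columns, and its {\em cost\/} is the sum of the
entries in those positions.  We write ${\min}_k(X)$ for the least cost, so
that ${\min}_0(X)=0$.  As in \cite{bcr}, we call $X$ {\em random
exponential\/} with {\em rate matrix\/} $(a_{ij})$ if its entries are
independent and $\Pr(x_{ij}>t)=e^{-a_{ij}t}$ for $t\ge0$, where all
$a_{ij}>0$.

For the case in which every rate is 1, Coppersmith and Sorkin \cite{cs}
conjectured that
\begin{equation}\label{eq:cs}
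E({\min}_k(X))=\sum_{t,u\ge0,\ t+u<k}\frac1{(m-t)(n-u)}.
\end{equation}
When $k=m=n$ this is Parisi's \cite{p} sum $1+1/4+\cdots+1/k^2$.  The main
result of Buck, Chan and Robbins, stated as Conjecture~2 of \cite{bcr},
extends (\ref{eq:cs}) to every rate matrix of rank 1.  It is the theorem that
we prove here.  We write $[m]$ for $\{1,\dots,m\}$.

\begin{theorem}\label{th:main}
Let $r_1,\dots,r_m$ and $c_1,\dots,c_n$ be positive, and let $X$ be random
exponential with rate matrix $(r_ic_j)$.  For $I\subseteq[m]$ and
$J\subseteq[n]$ put $R_I=\sum_{i\notin I}r_i$ and $C_J=\sum_{j\notin J}c_j$.
Then, for $1\le k\le\min(m,n)$,
$$
E({\min}_k(X))=\sum_{|I|+|J|<k}(-1)^{k-1-|I|-|J|}
\binom{m+n-1-|I|-|J|}{k-1-|I|-|J|}\frac1{R_IC_J}.
$$
\end{theorem}

\begin{example}
For $k=m=n=2$ the expected value is
$$
\frac{1/r_1+1/r_2}{c_1+c_2}+\frac{1/c_1+1/c_2}{r_1+r_2}
-\frac3{(r_1+r_2)(c_1+c_2)},
$$
which equals $5/4$ when all the weights are 1.
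\end{example}

Formula (\ref{eq:cs}) was proved independently by Linusson and W\"astlund
\cite{lw1} and by Nair, Prabhakar and Sharma \cite{nps}.
Theorem~\ref{th:main} was proved by Linusson and W\"astlund \cite{lw2}; see
\cite{w05} for the journal treatment.  The proof in \cite{lw2} passes to
matrices with an arbitrary set of zeros, and uses K\"onig's theorem, a matrix
reduction algorithm, and extra rows whose weights tend to 0.

The simplest earlier argument that we know is W\"astlund's later proof
\cite{w09} of (\ref{eq:cs}).  It adapts to rank 1 rates, and its method is
developed further in \cite{w10,w26}.  It has two probabilistic steps.  First,
a conditioning argument that merges the unused rows gives the probability
that a given row is the next to enter the minimum assignment.  Second, an
extra row of small weight is attached, and the probability that it is used is
computed to first order in two ways.  In the limit this gives a recurrence in
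which one column is deleted.

We replace both steps by one exact identity in the given matrix,
Theorem~\ref{th:local}, which we have not found in the literature.  It holds
for arbitrary rates, and its proof is an integral in one variable.  Besides
the usual nesting of minimum assignments, it needs only two inequalities,
which follow at once from the lemma that gives the nesting.

The other ingredients are borrowed, although we prove all that we use.  The
recurrence is the weighted form of the one in \cite{w09}, and minimum
assignments with a column deleted are also central to \cite{nps}.
Integration by parts in one entry is the device behind the participation
probability lemma of \cite{lw2}.  There it leaves a boundary term, which is
the cost of a matrix with a zero.  Our point is to choose a function whose
boundary term vanishes.  The nesting property, the urn of
Section~\ref{sec:rank1}, its connection with the rows of the minimum
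assignment, and the urn form of the formula all appear in \cite{bcr}.  We do
not treat the finer Conjecture~3 of that paper.

Section~\ref{sec:general} proves the identity for a general rate matrix, and
Section~\ref{sec:rank1} deduces Theorem~\ref{th:main}.

Section~\ref{sec:extra}, which is not needed for Theorem~\ref{th:main}, shows
that the same lemma gives a short proof of the structure theorem of
\cite{bcr} for general matrices.

\section{An identity for a general rate matrix}\label{sec:general}

\subsection{The splitting lemma}

We regard position $(i,j)$ as an edge joining row $i$ to column $j$, so that
assignments are matchings.  Our one combinatorial tool is a variant of
Lemma~1 of \cite{bcr}.

\begin{lemma}\label{lem:split}
A bipartite multigraph with $N$ edges and all degrees at most 2 splits into
two matchings, of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$.  The
first can be made to cover any one prescribed vertex of positive degree.
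\end{lemma}
{\em Proof:\/}\
The components are paths and even cycles, a double edge being a cycle of
length 2.  List the edges component by component, in order along each, and
deal them alternately to the two matchings.  A vertex of degree 2 is covered
by both.  If the prescribed vertex has degree 1, begin the list there.
$\Box$\medskip

Let $X^j$ denote $X$ with column $j$ deleted.  Put $\theta_0(j)=0$ and
$$
\theta_k(j)={\min}_k(X)-{\min}_{k-1}(X^j),\qquad 1\le k\le\min(m,n).
$$
Removing $(i,j)$ from an assignment leaves an assignment of $X^j$, so
\begin{equation}\label{eq:used}
x_{ij}\le\theta_k(j)\quad\mbox{if $(i,j)$ lies in a minimum $k$-assignment.}
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $1\le k\le\min(m,n)$, let $\sigma$ be a minimum $(k-1)$-assignment of
$X$, and let $j$ be any column.
\begin{enumerate}
\item[(a)] Each row used by $\sigma$ is used by some minimum $k$-assignment.
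\item[(b)] $0\le\theta_{k-1}(j)\le\theta_k(j)$.
\item[(c)] If $\sigma$ does not use row $i$, then $\theta_k(j)\le x_{ij}$.
\end{enumerate}
\end{lemma}
{\em Proof:\/}\
In each part we superpose assignments, counting edges with multiplicity, and
split the result by Lemma~\ref{lem:split}.  This preserves the total cost.

(a) Superpose $\sigma$ and a minimum $k$-assignment.  Split them into a
$k$-assignment using the given row and a $(k-1)$-assignment.  The total cost
is ${\min}_k(X)+{\min}_{k-1}(X)$, so both are minimum.

(b) Clearly $\theta_1(j)\ge0$.  For $k\ge2$, superpose a minimum
$k$-assignment of $X$ and a minimum $(k-2)$-assignment of $X^j$.  They split
into two $(k-1)$-assignments, at most one of which uses column $j$.  Hence
$$
{\min}_k(X)+{\min}_{k-2}(X^j)\ge{\min}_{k-1}(X)+{\min}_{k-1}(X^j).
$$

(c) Superpose $\sigma$, a minimum $(k-1)$-assignment of $X^j$, and the edge
$(i,j)$.  There are $2k-1$ edges and all degrees are at most 2.  Hence
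$$
{\min}_{k-1}(X)+{\min}_{k-1}(X^j)+x_{ij}\ge{\min}_k(X)+{\min}_{k-1}(X).
\quad\Box
$$

\subsection{Integration by parts}

Now let $X$ be random exponential with any rate matrix $(a_{ij})$.  With
probability 1 there is a unique minimum $k$-assignment $\sigma_k$ for each
$k$.  We write $I_k$ for its set of rows, and $\chi(\cdot)$ for the indicator
of an event.

\begin{theorem}\label{th:local}
Let $1\le k\le\min(m,n)$ and let $I$ be a set of $k-1$ rows.  For every row
$i\notin I$ and every column $j$,
$$
\Pr\bigl(I_{k-1}=I,\ (i,j)\in\sigma_k\bigr)
=a_{ij}\,E\Bigl(\bigl(\theta_k(j)-\theta_{k-1}(j)\bigr)\,\chi(I_{k-1}=I)\Bigr).
$$
\end{theorem}
{\em Proof:\/}\
Fix a $(k-1)$-assignment $\sigma$ with row set $I$.  It suffices to prove the
identity with the event $I_{k-1}=I$ replaced by the event that $\sigma$ is
minimum, since we can then sum over $\sigma$.

Write $a=a_{ij}$ and fix every entry except $x=x_{ij}$.  Raising $x$ only
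raises the costs of the assignments containing $(i,j)$, and $\sigma$ is not
one of these.  So the set of $x\ge0$ for which $\sigma$ is minimum is either
empty, in which case both sides vanish, or a half-line $[\alpha,\infty)$.  On
this half-line put
$$
h(x)=\theta_k(j)-\theta_{k-1}(j).
$$
Here ${\min}_{k-1}(X)$ is the cost of $\sigma$, and $X^j$ does not contain
$x$.  Thus $h$ differs from ${\min}_k(X)$ by a constant.  It is therefore
continuous and piecewise linear, with $h'(x)=\chi((i,j)\in\sigma_k)$ almost
everywhere.

We claim that $h(\alpha)=0$.  At $x=\alpha$ we have $x\le\theta_{k-1}(j)$.
If $\alpha=0$ this holds by Lemma~\ref{lem:ineq}(b).  If $\alpha>0$ it holds
by (\ref{eq:used}), because some $(k-1)$-assignment containing $(i,j)$ then
ties with $\sigma$.  Parts (b) and (c) of Lemma~\ref{lem:ineq} now give
$$
x\le\theta_{k-1}(j)\le\theta_k(j)\le x,
$$
which proves the claim.  Integration by parts therefore leaves no boundary
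term:
$$
\int_\alpha^\infty h'(x)\,ae^{-ax}\,dx=a\int_\alpha^\infty h(x)\,ae^{-ax}\,dx.
$$
Averaging over the other entries gives the identity.  $\Box$\medskip

\begin{example}
For $k=1$ this is the familiar fact that $x_{ij}$ is the smallest entry with
probability $a_{ij}E({\min}_1(X))$.
\end{example}

The important feature of Theorem~\ref{th:local} is that the expected value on
the right does not depend on $i$.

\section{Rate matrices of rank 1}\label{sec:rank1}

We now take $a_{ij}=r_ic_j$ and write $E(k,r,c)$ for $E({\min}_k(X))$.  Let
$R=\sum_ir_i$ and $C=\sum_jc_j$.  Let $r^i$ be the vector $r$ with $r_i$
deleted, and define $c^j$ in the same way.

\subsection{A recurrence for the expected value}

Draw the elements of $[m]$ from an urn one at a time, as follows: once the
set $I$ has been drawn, the next element is $i\notin I$ with probability
$r_i/R_I$.  For $0\le t<m$ let $w_t(r)$ be the expected value of $1/R_I$,
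where $I$ is the set of the first $t$ elements drawn.  Conditioning on the
first draw gives
\begin{equation}\label{eq:urn}
R\,w_0(r)=1,\qquad R\,w_t(r)=\sum_ir_i\,w_{t-1}(r^i)\quad(1\le t<m).
\end{equation}
The same definition and equations apply to $c$.

\begin{proposition}\label{pro:rec}
For $1\le k\le\min(m,n)$,
\begin{equation}\label{eq:rec}
C\,E(k,r,c)-\sum_jc_j\,E(k-1,r,c^j)=w_0(r)+\cdots+w_{k-1}(r).
\end{equation}
\end{proposition}
{\em Proof:\/}\
Put $S_k=\sum_jc_j\theta_k(j)$.  The left side of (\ref{eq:rec}) is $E(S_k)$,
and $S_0=0$, so it suffices to show that $E(S_k-S_{k-1})=w_{k-1}(r)$.

For a set $I$ of $k-1$ rows let
$q(I)=E\bigl((S_k-S_{k-1})\chi(I_{k-1}=I)\bigr)$.  By
Lemma~\ref{lem:ineq}(a), $I_k$ is almost surely $I_{k-1}$ with one row added.
Summing Theorem~\ref{th:local} over $j$, and then over $i\notin I$, we get
$$
\Pr(I_{k-1}=I,\ I_k=I\cup\{i\})=r_i\,q(I),\qquad
\Pr(I_{k-1}=I)=R_I\,q(I).
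$$
So, given $I_{k-1}=I$, the added row is $i$ with probability $r_i/R_I$.  This
holds for every $k$, so by induction each $I_t$ is distributed as the set of
the first $t$ draws from the urn.  Hence
$$
E(S_k-S_{k-1})=\sum_Iq(I)=\sum_I\frac{\Pr(I_{k-1}=I)}{R_I}=w_{k-1}(r).
\quad\Box
$$

\subsection{Solution of the recurrence}

\begin{proposition}\label{pro:urn}
For $0\le k\le\min(m,n)$,
\begin{equation}\label{eq:prod}
E(k,r,c)=\sum_{t,u\ge0,\ t+u<k}w_t(r)\,w_u(c).
\end{equation}
\end{proposition}
{\em Proof:\/}\
Both sides vanish for $k=0$.  For $k\ge1$, (\ref{eq:rec}) and induction give
$$
E(k,r,c)=\sum_{t<k}\frac{w_t(r)}C
+\sum_{t+u<k-1}w_t(r)\sum_j\frac{c_j}C\,w_u(c^j).
$$
By (\ref{eq:urn}), $1/C=w_0(c)$ and the innermost sum is $w_{u+1}(c)$.
$\Box$\medskip

When all the weights are 1 we have $w_t(r)=1/(m-t)$, so (\ref{eq:prod}) is
already (\ref{eq:cs}).  For general weights it remains to expand the right
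side.\medskip

{\em Proof of Theorem~\ref{th:main}:\/}\
Define the polynomial
$$
P_r(z)=\sum_{I\subsetneq[m]}\frac{z^{|I|}(1-z)^{m-|I|}}{R_I}.
$$
The terms with $i\in I$ add up to $zP_{r^i}(z)$.  Since
$R-\sum_{i\in I}r_i=R_I$, it follows that
$$
R\,P_r(z)-z\sum_ir_iP_{r^i}(z)
=\sum_{I\subsetneq[m]}z^{|I|}(1-z)^{m-|I|}=1-z^m.
$$
Thus the coefficients of $z^t$ in $P_r(z)$, for $t<m$, satisfy
(\ref{eq:urn}), and so they are the numbers $w_t(r)$.  The same holds for
$c$.  By (\ref{eq:prod}), $E(k,r,c)$ is the coefficient of $z^{k-1}$ in
$$
\frac{P_r(z)P_c(z)}{1-z}=\sum_{I\subsetneq[m],\ J\subsetneq[n]}
\frac{z^{|I|+|J|}(1-z)^{m+n-1-|I|-|J|}}{R_IC_J}.
$$
By the binomial theorem, this coefficient is the sum in
Theorem~\ref{th:main}.  $\Box$

\section{An additional use of the splitting lemma}\label{sec:extra}

For a $k$-assignment $\sigma$, with $k\ge1$, let $P_\sigma$ be the cone of
nonnegative matrices for which $\sigma$ is minimum.  Let $e_{ij}$ be the 0-1
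matrix whose only 1 is at $(i,j)$, and let $V_{IJ}$ be the 0-1 matrix with a
1 at $(i,j)$ exactly when $i\notin I$ and $j\notin J$.  The following is
Theorem~1 of \cite{bcr}.  It is the main step in the proof there that
$E({\min}_k(X))$ is a rational function of the rates with denominators of a
special form.

\begin{theorem}
The cone $P_\sigma$ is generated by the $e_{ij}$ with $(i,j)\notin\sigma$
together with those $V_{IJ}$ in $P_\sigma$ that have $|I|+|J|<k$.
\end{theorem}

The proof uses the classical fact that marginal costs such as $\theta_k(j)$
solve the dual linear program (compare \cite{leo}), which we verify
directly.\medskip

{\em Proof:\/}\
Let $X\in P_\sigma$.  Write $\theta=\theta_k$ and
$\lambda={\min}_k(X)-{\min}_{k-1}(X)$.  Put $u_i=\theta(l)-x_{il}$ if
$(i,l)\in\sigma$, and $u_i=0$ if $\sigma$ does not use row $i$.  By
(\ref{eq:used}), $u_i\ge0$.

First, $x_{ij}\ge\theta(j)-u_i$ for all $i$ and $j$.  To see this, superpose
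$\sigma$, a minimum $(k-1)$-assignment of $X^j$, and the edge $(i,j)$.  If
$\sigma$ does not use row $i$, these split into two $k$-assignments, whence
$x_{ij}\ge\theta(j)$.  If $(i,l)\in\sigma$, we may assume that $l\ne j$.
Remove one copy of $(i,l)$.  Column $l$ now has degree at most 1, so the
remaining edges split into a $k$-assignment and a $(k-1)$-assignment of
$X^l$.  This gives $x_{ij}-\theta(j)\ge x_{il}-\theta(l)=-u_i$.

Next, $\theta(j)\le\lambda$, because ${\min}_{k-1}(X^j)\ge{\min}_{k-1}(X)$.
Equality holds if $\sigma$ does not use column $j$.  Indeed, $\sigma$ and a
minimum $(k-1)$-assignment can then be split anew so that the smaller part,
which is again minimum, avoids column $j$.

Let $Y$ have entries $\max(0,\theta(j)-u_i)$.  Then $X-Y$ is nonnegative and
vanishes on $\sigma$, so it is generated by the permitted $e_{ij}$.  Also
$$
Y=\int_0^\lambda V_{I(s)J(s)}\,ds,\qquad
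I(s)=\{i:u_i>s\},\quad J(s)=\{j:\theta(j)\le s\},
$$
and the integrand takes finitely many values.  Fix $0\le s<\lambda$ and write
$I=I(s)$, $J=J(s)$.  Then $\sigma$ uses every row of $I$ and every column of
$J$.  It contains no position of $I\times J$, since $u_i\le\theta(j)$ on
$\sigma$.  So its cost in $V_{IJ}$ is $k-|I|-|J|$, which is a lower bound for
every $k$-assignment, and $V_{IJ}\in P_\sigma$.  If this cost is positive,
$V_{IJ}$ is a permitted generator.  If it is 0, then $V_{IJ}$ is a sum of
permitted $e_{ij}$.  $\Box$

\end{document}
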